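# Minimum time to reach quantum degeneracy: evaporative cooling in a graded dimple trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a harmonic trap, raising the phase space density of $N_0$ atoms by a given factor with efficiency $\gamma$ takes a time of order $\max(N_0^{1/3}e^{\gamma},e^{2\gamma})\,\hbar/k_BT$. The first term comes from the hydrodynamical regime and the second from three body recombination. We lower this time to $\max(N_0^{1/3}e^{\gamma/3},e^{\gamma})\,\hbar/k_BT$, up to powers of $\gamma$. The scheme uses a flat dimple with logarithmic wings and a scattering length that grows outward, so that the collision rate is uniform. Each atom then needs a polynomial, rather than exponential, number of collisions. We derive this from the nonlinear ergodic Boltzmann equation with recombination included. Two entropy inequalities show that neither exponent can be lowered by another potential or cross section at the same energy scale.

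---

Evaporation from a trap of depth $\eta k_BT$ wastes few atoms when $\eta$ is large, but only a fraction of order $e^{-\eta}$ of the collisions expels an atom [1]. The elastic collision rate $\Gamma_{\rm el}$ cannot be raised freely to compensate. Comparat *et al.* [2] found that it must stay near or below the trap frequency $\omega$ to avoid the hydrodynamical regime (see also [3]). To avoid three body recombination (TBR), its value in s$^{-1}$ must also stay well below $300\,T(\mu{\rm K})$ for $\eta=6$, or $15\,T(\mu{\rm K})$ for $\eta=10$. They left the best overall strategy open.

Ramps have been optimized with losses included [4,5], and an efficiency of 4.0 was measured in [5]. Tilted [6] and dynamically shaped [7] traps keep the confinement strong during the ramp. With a time dependent scattering length, a condensate of $6\times10^4$ atoms has been obtained after 170 ms of evaporation [8]. All these schemes use the same scattering length throughout the cloud, and their evaporation rate contains the factor $\Gamma_{\rm el}e^{-\eta}$.

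Our ingredients have precedents. Dimples and other changes of trap shape redistribute entropy within a cloud [9,10]. Resonances that select the collision *energy* have been proposed for cooling [11]. Scattering lengths that depend on *position* have been realized optically [12]. To our knowledge, such a dependence has not been used to remove the two limits of [2].

We consider $N_0$ atoms, initially thermal at temperature $T$ in a spherical box, with phase space density $D_i$. The goal is to keep a fraction $Y$ of them with an entropy per atom of at most $k_B(5/2-\ln D_f)$. This is the entropy of a uniform gas of phase space density $D_f$. As in [2], the gas is classical and $D_f=1$ stands for degeneracy. We assume $eD_i\le D_f\le1$ and define

$$
z=D_f\left(\frac{D_i}{D_f}\right)^{1/(1-Y)},\qquad \eta=4+\ln\frac{D_f}{z},\qquad
t_*=\frac{\hbar}{k_BT}\max\left\{\left(\frac{N_0}{z}\right)^{1/3},\frac1z\right\}. \tag{1}
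$$

Our main result is that the shortest cooling time obeys

$$
c\,\eta^{-2}\,t_*\;\le\;t_{\min}\;\le\;C\,\eta^{15}\,t_* . \tag{2}
$$

Throughout, $Y\ge Y_0$ for a fixed $Y_0>0$, $\eta$ is large enough, and the positive constants $c,C$ depend only on $Y_0$. The upper bound is reached by an explicit ramp, with TBR, in the ergodic kinetic equation of [1,13]. The lower bound holds for the full Boltzmann equation, even without TBR, when mean kinetic energies are $O(k_BT)$ and collision energies are $O(\eta k_BT)$. Solutions are taken to be regular enough for the balance laws that we use.

The first part of the paper describes the trap and its thermalization. The second derives the upper bound. The last derives the lower bound and compares with the strategy of [2].

## I. The graded dimple trap

### A. Thermodynamics in the graded trap

Energies are measured in units of $k_BT$, with $T$ fixed. Cooling therefore takes the form of an isothermal compression. We write $u$, $y$ and $x=u+y$ for the potential, kinetic and total energies, $\lambda$ for the thermal wavelength, and $v_T=\sqrt{k_BT/m}$. Gravity is assumed to be compensated.

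The trap has a flat core $u=0$ of volume $V$. For $0<u<b$, the volume between the equipotentials $u$ and $u+du$ is

$$
\epsilon Ve^u\,du,\qquad \epsilon=\eta^{-4}.
$$

A wall closes the trap at $u=b\le\eta$. For a spherical core of radius $R$, this means $u=\ln[1+(r^3/R^3-1)/\epsilon]$. Only the volumes matter, so the equipotentials can be made irregular to favor ergodic motion.

In equilibrium the density is $n_0e^{-u}$, with $n_0=N/VZ$ and $Z=1+\epsilon b$. The energies $u$, $y$ and $x$ have the distributions

$$
\nu(du)=\frac{\delta(u)+\epsilon\,1_{0<u<b}}{Z}\,du,\qquad
q(y)=\frac{2}{\sqrt\pi}\sqrt y\,e^{-y},\qquad
\mu(x)=\int\nu(du)\,q(x-u),
$$

with $q=0$ for $y<0$. The mean energy is $\bar x=3/2+\epsilon b^2/2Z$, and $0\le d\bar x/db\le\eta^{-3}$. We define $D$ by

$$
\ln D=\ln(n_0\lambda^3)-(\bar x-3/2). \tag{3}
$$

The equilibrium entropy per atom is then $k_B(5/2-\ln D)$. Any other state with the same atom number and energy has less entropy.

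We will often use the bound

$$
q(x-u)\le \frac{eZ}{\epsilon}\,\mu(x)\le3\eta^4\mu(x),\qquad 0\le u\le b. \tag{4}
$$

It follows from $q(y+y')\ge e^{-y'}q(y)$ for $y'\ge0$. For $u\le1$ we keep only the core term of $\mu$. For $u>1$ we keep only the wings between $u-1$ and $u$.

The cross section $\sigma=8\pi a^2$ is graded according to

$$
\sigma(u)=\frac{\Gamma e^{u}}{n_0v_T}. \tag{5}
$$

Every unit interval of $u$ in the wings then holds the same number of atoms, and all atoms collide at a rate of order $\Gamma$. Heat can reach the rim in $\eta$ steps of order $k_BT$, without any rare collision.

### B. Dynamics in the graded trap

In the ergodic description [1,13] the occupation depends only on $x$. We write the normalized energy distribution as $p=\mu(1+h)$ and set

$$
\langle F,G\rangle=\int\mu FG\,dx,\qquad \|h\|^2=\langle h,h\rangle,\qquad
\|h\|_u^2=\int q(y)\,h(u+y)^2dy,\qquad \langle F\rangle_p=\int Fp\,dx .
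$$

The kinetic equation is

$$
\partial_tp+\partial_x(wp)=\mathcal C-(\kappa-j)p,\qquad j=-\dot N/N=\langle\kappa\rangle_p, \tag{6}
$$

where $\kappa(x,t)\ge0$ is the loss rate.

The drift $w$ conserves the number of states below $x$,

$$
\Omega(x)=\frac{4V}{3\sqrt\pi\lambda^3}\Big[x^{3/2}+\epsilon\int_0^be^u(x-u)_+^{3/2}du\Big].
$$

The density of states is $\rho=\partial_x\Omega=VZe^x\mu/\lambda^3$. With $\alpha=-\dot V/V$, we have

$$
w=-\frac{\partial_t\Omega}{\rho}=\alpha s-\dot b\,s_1,\qquad s=\frac\Omega\rho,\qquad
s_1=\frac{2\epsilon}{3Z}\,\frac{(x-b)\,q(x-b)}{\mu(x)} . \tag{7}
$$

Both $s$ and $s_1$ lie between $0$ and $2x$; for $s_1$ this uses (4). Their averages are $\langle1,s\rangle=1$ and $\langle1,s_1\rangle=\epsilon/Z$. Since $\partial_t\rho+\partial_x(w\rho)=0$,

$$
\partial_t\mu+\partial_x(w\mu)=(\bar w-w)\mu,\qquad \bar w=\langle1,w\rangle=-\frac{d}{dt}\ln(VZ). \tag{8}
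$$

The term $\mathcal C$ is the Boltzmann collision integral evaluated on functions of the energy. With the choice (5), for any test function $\psi(x)$,

$$
\int\psi\,\mathcal C\,dx=-\frac\Gamma4\int\nu(du)\,\big\langle\!\big\langle(\Delta h+h_1h_2-h_3h_4)\,\Delta\psi\big\rangle\!\big\rangle . \tag{9}
$$

Here $1,2\to3,4$ is a collision at potential energy $u$, and $\Delta\psi=\psi_1+\psi_2-\psi_3-\psi_4$. The double bracket averages over two unit Maxwellian velocities and an isotropic scattering direction, with weight $|\mathbf v_1-\mathbf v_2|$.

### C. Thermalization rate

Let $\mathcal E=\frac\Gamma4\int\nu(du)\langle\!\langle(\Delta h)^2\rangle\!\rangle$. We show that, if $h$ is orthogonal to $1$ and $x$,

$$
\mathcal E\ge c\,\Gamma\eta^{-4}\|h\|^2 . \tag{10}
$$

We use the spectral gap of the uniform hard sphere gas [14]. It states that $\frac14\langle\!\langle(\Delta F)^2\rangle\!\rangle$ is at least a constant $c_0>0$ times the squared Maxwellian $L^2$ distance from $F$ to the span of $1,\mathbf v,v^2$.

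Let $P_u$ be the affine function of $x$ closest to $h$ in the norm $\|\cdot\|_u$, and let $d(u)=\|h-P_u\|_u$. Since $h$ is isotropic in velocity, the gap gives

$$
\mathcal E\ge c_0\Gamma\int\nu(du)\,d(u)^2 .
$$

If $|u-u'|\le2$, both $q(x-u)$ and $q(x-u')$ are bounded below on the unit interval that starts at $\max(u,u')+1$. An affine function is controlled by its $L^2$ norm on that interval, so for all $x$

$$
|P_u(x)-P_{u'}(x)|\le C(1+|x-u|)\,[d(u)+d(u')].
$$

Take $u_0=0$. For each integer $1\le i\le b$, choose $u_i\in[i-1,i]$ such that $d(u_i)^2\le\int_{i-1}^id^2du$. Any $u\le b$ is joined to $0$ through these points in steps of length at most 2. Summing over the steps and applying the Cauchy–Schwarz inequality gives

$$
\|h-P_0\|_u^2\le C\eta^2d(u)^2+C\eta^3\Big[d(0)^2+\int_0^bd^2du\Big].
$$

We integrate over $\nu$ and use $\epsilon\eta^4=1$:

$$
\|h-P_0\|^2\le C\Big[d(0)^2+\int_0^bd^2du\Big]\le C\eta^4\int\nu(du)\,d(u)^2 .
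$$

Orthogonality gives $\|h\|\le\|h-P_0\|$, which proves (10).

We next bound the nonlinear term, following the energy method of kinetic theory [15]. Take $\psi=h$ in (9). Exchanging the initial and final states turns the cubic term into $-\frac\Gamma2\int\nu\langle\!\langle h_1h_2\Delta h\rangle\!\rangle$. This is at most

$$
\tfrac12\mathcal E+\tfrac\Gamma2\int\nu(du)\,\langle\!\langle h_1^2h_2^2\rangle\!\rangle .
$$

We have $|\mathbf v_1-\mathbf v_2|\le v_1+v_2$ and $v=\sqrt{2y}\le1+x$. Equation (4) also gives $\|h\|_u^2\le3\eta^4\|h\|^2$. Therefore

$$
\int h\,\mathcal C\,dx\le-c\,\Gamma\eta^{-4}\|h\|^2+3\eta^4\Gamma\|h\|^2\,\langle1+x,h^2\rangle . \tag{11}
$$

## II. Evaporative cooling

### A. Evaporative cooling strategy

We choose

$$
z_0=e^{-4}z,\qquad
\Gamma=\frac{k_BT}{\hbar\,\eta^2}\min\Big\{z_0,\Big(\frac{z_0}{N_0}\Big)^{1/3}\Big\},\qquad
\kappa_0=\Gamma\eta^{-9}. \tag{12}
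$$

A weak knife removes the atoms above the height $\xi(t)=\ln(D/z_0)$. The total loss rate is

$$
\kappa=\kappa_0(x-\xi)_++\kappa_1 .
$$

The term $\kappa_1$ contains TBR and a background loss rate of at most $\Gamma\eta^{-18}$.

The knife needs only a conservative potential. A small opening at height $u'$ in the wall removes atoms at a rate proportional to $(x-u')_+/\rho(x)$. Since $\rho(x)(x-\xi)_+$ is convex for $b\le\xi$, a superposition of openings produces the required rate.

The ramp starts from the thermal box, with $b=0$ and $h=0$, and has two stages.

1. The wings are opened at the rate $\dot b=\kappa_0\eta^{-3}$ until $b=\xi$.
2. The wings then follow the knife, $b=\xi$.

We stop as soon as $D=D_f$, that is, when $\xi=\eta$.

At all times the core volume is adjusted to keep $\langle x\rangle_p=\bar x$, so that $h$ stays orthogonal to $1$ and $x$. By (6), this requires $\langle w\rangle_p=\dot{\bar x}+\langle(x-\bar x)\kappa\rangle_p$, or

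$$
\alpha\,(1+\langle h,s\rangle)=\langle(x-\bar x)\kappa\rangle_p+\dot b\Big(\frac\epsilon Z+\frac{d\bar x}{db}+\langle h,s_1\rangle\Big). \tag{13}
$$

Equations (3) and (8) give $\dot D/D=\bar w-j-\dot{\bar x}$. Hence, exactly,

$$
\dot\xi=\frac{\dot D}{D}=\langle(x-\bar x-1)\kappa\rangle_p-\langle h,w\rangle . \tag{14}
$$

The evolution is deterministic, so these rules define ramps that can be fixed in advance.

We now work on a time interval where

$$
\|h\|^2\le\tfrac16\eta^{-13},\qquad \xi\ge Y_0\eta-1 . \tag{15}
$$

Both inequalities hold strictly at $t=0$, because $\xi(0)=Y(\eta-4)+4$. We will show that neither can become an equality. They therefore hold during the whole ramp.

### B. Hydrodynamical regime and three body recombination

Since $n_0\lambda^3\ge D$ and $b\le\xi$, the volume of the trap never exceeds $L^3=N_0\lambda^3/z_0$. With $\lambda/v_T=\sqrt{2\pi}\,\hbar/k_BT$, equations (5) and (12) give

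$$
\frac{\Gamma L}{v_T}\le\frac{\sqrt{2\pi}}{\eta^{2}},\qquad
\frac{\hbar^2}{ma^2}\ge\eta^2k_BT .
$$

The first inequality keeps the gas out of the hydrodynamical regime. The second makes the cross section energy independent for collision energies of order $\eta k_BT$. It also puts the molecular binding energy far above the knife. As in [2] for this situation, we take the products of TBR to leave the trap. Both margins can be widened by lowering $\Gamma$, at a proportional cost in time.

We use the bound $L_3\le3.9\,\hbar\sigma^2/m$ of [2]. By (4) and (15), the local density obeys $n\le n_0e^{-u}(1+\|h\|_u)\le2n_0e^{-u}$. The local TBR rate is therefore

$$
L_3n^2\le16\,\frac{\hbar\Gamma^2}{k_BT}\le16\,e^{-\eta}\,\Gamma .
$$

Together with the background loss, this gives

$$
0\le\kappa_1\le\kappa_0\eta^{-8}. \tag{16}
$$

### C. Departure from equilibrium

The explicit form of $\mu$, with $Y_0\eta-1\le\xi$ and $b\le\xi$, gives

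$$
\|x\|\le C,\qquad \langle1,(x-\xi)_+^l\rangle\le C\epsilon\quad(l=1,\dots,4).
$$

The core contributes an exponentially small amount to the second bound. Combining these bounds with (15), (16) and the Cauchy–Schwarz inequality, we find

$$
\|\kappa\|\le C\kappa_0\eta^{-2},\qquad j\le C\kappa_0\eta^{-4},\qquad \langle x\kappa\rangle_p\le C\kappa_0\eta^{-3}.
$$

In the first stage, (13) determines $\alpha$. In the second, (13) and (14) form a linear system for $(\alpha,\dot b)$, whose matrix is the identity up to $O(\eta^{-3})$. In both stages $|\alpha|+|\dot b|\le C\kappa_0\eta^{-3}$, and so

$$
|w|\le C\kappa_0\eta^{-3}x . \tag{17}
$$

Equations (6) and (8), with $\langle h,1\rangle=0$, give

$$
\frac12\frac{d}{dt}\|h\|^2=\int h\,\mathcal C\,dx+\langle h,w-\kappa\rangle+\Big\langle h^2,\frac{w-\bar w}{2}+j-\kappa\Big\rangle .
$$

We insert (11). By (15), the last term of (11) is at most $\frac12\kappa_0\langle1+x,h^2\rangle$. When this is added to the last bracket above, the total coefficient of $h^2$ is at most

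$$
\kappa_0(1+x)-\kappa_0(x-\xi)_+\le2\kappa_0\eta .
$$

The knife thus controls the high energy tail. We obtain

$$
\frac12\frac{d}{dt}\|h\|^2\le-\big(c\,\Gamma\eta^{-4}-2\Gamma\eta^{-8}\big)\|h\|^2+C\,\Gamma\eta^{-11}\|h\| .
$$

Since $h=0$ initially,

$$
\|h\|\le C\eta^{-7}. \tag{18}
$$

For large $\eta$ this is strictly stronger than the first inequality in (15).

### D. Cooling time and atom number

Atoms removed by the knife have $x\ge\xi$, and $\bar x+1\le3$. Equations (14) and (16)–(18) then give

$$
\dot\xi\ge(\xi-3)\,j-2\kappa_0\eta^{-7}. \tag{19}
$$

The first stage lasts at most $\eta^4/\kappa_0$. During it, $\xi$ falls by at most $2\eta^{-3}$.

In the second stage $b=\xi$. The last unit interval of the wings alone gives

$$
\langle1,(x-\xi)_+\rangle\ge\frac{\epsilon}{Z}\int_0^1\Big(\frac32-u'\Big)du'=\frac\epsilon Z .
$$

The correction due to $h$ is at most $C\|h\|\sqrt\epsilon\le C\eta^{-9}$. Thus $j\ge\kappa_0\eta^{-4}/2$, and $\dot\xi\ge c\,\kappa_0\eta^{-3}$.

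The second inequality in (15) therefore stays strict in both stages. The ramp reaches $D_f$ at a time

$$
t_f\le C\eta^4/\kappa_0=C\eta^{13}/\Gamma\le C\eta^{15}t_* . \tag{20}
$$

It remains to count the atoms. By (19),

$$
\frac{d}{dt}\ln[N(\xi-3)]\ge-C\kappa_0\eta^{-8}.
$$

Set $A=\ln(D_f/z)=\eta-4$. The quantity $\xi-3$ runs from $YA+1$ to $A+1$, and $1-Y=\ln(D_f/D_i)/A\ge1/A$. Hence

$$
\frac{N_f}{N_0}\ge\big(1-C\eta^{-4}\big)\frac{YA+1}{A+1}\ge Y+\eta^{-2}-C\eta^{-4}\ge Y .
$$

The final entropy per atom is at most $k_B(5/2-\ln D_f)$, by the remark after (3). This proves the upper bound in (2).

The number of collisions per atom is of order $\Gamma t_f\le C\eta^{13}$. The fraction lost to TBR is at most $C\eta^{13}e^{-\eta}$.

## III. Limits on the cooling time

We now drop the ergodic assumption. The occupation $f(\mathbf r,\mathbf p,t)$ obeys the classical Boltzmann equation in an arbitrary potential $U(\mathbf r,t)$. The cross section may depend on position, time and collision energy. Entropies are in units of $k_B$:

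$$
S=-\int f(\ln f-1)\,d\tau,\qquad d\tau=\frac{d^3r\,d^3p}{(2\pi\hbar)^3}.
$$

We suppose that at time $t$ some region of phase space holds $YN_0$ atoms, with entropy per atom at most $5/2-\ln D_f$. For large $\eta$ both bounds below increase with $Y$, so keeping more atoms does not evade them.

### A. Free flight limit

Here there is no loss term, and evaporated atoms are followed along their flight. We assume that the total kinetic energy never exceeds $\frac32\theta N_0k_BT$.

By the H theorem, the $N_B=(1-Y)N_0$ discarded atoms carry an entropy

$$
S_B\ge N_0\big(\tfrac52-\ln D_i\big)-YN_0\big(\tfrac52-\ln D_f\big)=N_B\big(\tfrac52-\ln z\big).
$$

So $z$ is the largest effective phase space density that the discarded atoms can have.

Let $3\sigma_r^2$ and $3\sigma_p^2$ be their mean square position and momentum. A Gaussian maximizes the entropy at given moments, so

$$
S_B\le N_B\big[4+\ln\big(\sigma_r^3\sigma_p^3/\hbar^3N_B\big)\big].
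$$

It follows that $\sigma_r\sigma_p\ge\hbar\,e^{-1/2}(N_B/z)^{1/3}$.

The energy bound gives $\sigma_p^2\le\theta mk_BT/(1-Y)$. For $I=\int r^2f\,d\tau$, the Cauchy–Schwarz inequality gives $d\sqrt I/dt\le\sqrt{3\theta N_0}\,v_T$. Thus

$$
\sigma_r\le\frac{R/\sqrt5+\sqrt\theta\,v_Tt}{\sqrt{1-Y}},
$$

where the initial radius $R$ satisfies $4\pi R^3/3=N_0\lambda^3/D_i$. Combining the three inequalities,

$$
\frac{\theta k_BT}{\hbar}\,t\;\ge\;0.6\,(1-Y)^{4/3}\Big(\frac{N_0}{z}\Big)^{1/3}-0.7\sqrt\theta\,\Big(\frac{N_0}{D_i}\Big)^{1/3}. \tag{21}
$$

### B. Unitarity limit

Here any loss term is allowed. We assume the s-wave unitarity bound $\sigma\le8\pi/k^2$, where $k=mg/2\hbar$ and $g$ is the relative speed. We also assume that collisions occur only at relative energies $mg^2/4\le E$, as in a trap of finite depth.

We use the truncated entropy $\Phi=\int F(f)\,d\tau$, with

$$
F(f)=f\ln(f/z)-f+z\quad\text{for }f>z,\qquad F(f)=0\quad\text{for }f\le z .
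$$

This functional is known from regularity theory for kinetic equations [16]. Hamiltonian motion conserves $\Phi$. Losses, including a truncation of the initial Maxwellian, can only lower it.

Set $\tilde f=\max(f,z)$, $P=f_1f_2$ and $P'=f_3f_4$. Define $\tilde P$ and $\tilde P'$ in the same way from $\tilde f$. Averaging over the scattering direction, the collisions contribute

$$
\dot\Phi_{\rm coll}=\frac14\int d^3r\,\frac{d^3p_1\,d^3p_2}{(2\pi\hbar)^6}\,\sigma g\,(P'-P)\ln\frac{\tilde P}{\tilde P'} .
$$

The integrand is positive only if $P<P'$ and $\tilde P'<\tilde P$, or in the time reversed case. Consider the first case.

Since $P<P'\le\tilde P'<\tilde P$, at least one of $f_1,f_2$ is below $z$. They cannot both be at most $z$, because then $\tilde P=z^2\le\tilde P'$. Suppose $f_2<z<f_1$. Then

$$
(P'-P)\ln(\tilde P/\tilde P')\le\tilde P'\ln(\tilde P/\tilde P')\le\tilde P/e=zf_1/e .
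$$

There are four symmetric cases, which cancel the factor $1/4$. Therefore

$$
\dot\Phi\le\frac{zN_0}{e}\int_{mg^2\le4E}\frac{32\pi\hbar^2}{m^2g}\,\frac{m^3d^3g}{(2\pi\hbar)^3}
=\frac{32}{\pi e}\,\frac{zN_0E}{\hbar}\le\frac{4zN_0E}{\hbar}. \tag{22}
$$

We now find how much $\Phi$ must grow. For every $f\ge0$,

$$
0\le F(f)-\big[f\ln(f/z)-f\big]\le\frac{2}{\sqrt e}\sqrt{zf}.
$$

For the initial Maxwellian, $\int\sqrt f\,d\tau=2^{3/2}N_0/\sqrt{D_i}$. This gives

$$
\Phi(0)\le N_0\Big(\ln\frac{D_i}{z}-\frac52\Big)+3.5\,N_0\sqrt{\frac{z}{D_i}} .
$$

Since $F\ge0$, the retained atoms alone give

$$
\Phi(t)\ge YN_0\Big(\ln\frac{D_f}{z}-\frac52\Big).
$$

By (1), $\ln(D_i/z)=Y\ln(D_f/z)$. If $z\le(1-Y)^2D_i/49$, then $\Phi$ must grow by at least $2(1-Y)N_0$. With (22),

$$
t\ge\frac{(1-Y)\,\hbar}{2zE}. \tag{23}
$$

We have $z/D_i=e^{-Y(\eta-4)}$ and $1-Y\ge1/\eta$. For large $\eta$, the condition on $z$ therefore holds and the last term of (21) is negligible. Taking $\theta\le C$ and $E\le C\eta k_BT$, equations (21) and (23) give the lower bound in (2).

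### C. Comparison with a uniform scattering length

For a harmonic trap of depth $\eta'k_BT$, with $\eta'>4$ and no gravity, the equations of [2] give

$$
\frac{\dot D}{D}\le(\eta'-3)\Gamma_{\rm ev},\qquad -\frac{\dot N}{N}\ge\Gamma_{\rm ev}+\Gamma_3,
$$

with

$$
\Gamma_{\rm ev}=\frac{(\eta'-4)e^{-\eta'}}{\sqrt2}\,\Gamma_{\rm eff},\qquad
\Gamma_{\rm eff}=\frac{\Gamma_{\rm el}}{1+(\Gamma_{\rm el}/4\omega)^3},\qquad
\Gamma_3=0.15\,\frac{\hbar\Gamma_{\rm el}^2}{k_BT}.
$$

The last expression is the working value of [2]. A smaller coefficient changes only a constant below.

Let $G=D_f/D_i$, and let the efficiency be $\gamma=\ln G/\ln(1/Y)\ge4$. For $\zeta=\eta'-\gamma-2>0$ we have $\zeta(\zeta+\gamma-2)e^{-\zeta}\le\gamma/e$. Hence, for any ramps of $\eta'$, $\omega$ and $a$,

$$
\frac{d}{dt}\big[\ln D+(\gamma-1)\ln N\big]\le0.036\,\gamma e^{-\gamma}\,\Gamma_{\rm eff}-(\gamma-1)\Gamma_3 .
$$

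Since $\Gamma_{\rm eff}\le2.2\,\omega$, the right side is at most $0.08\,\gamma e^{-\gamma}\omega$. Since $\Gamma_{\rm eff}\le\Gamma_{\rm el}$, maximizing over $\Gamma_{\rm el}$ shows that it is also at most $0.003\,\gamma e^{-2\gamma}k_BT/\hbar$. The bracket on the left must grow by $\ln G/\gamma$. Therefore

$$
t\ge\frac{\ln G}{\gamma^2}\max\Big\{\frac{12\,e^{\gamma}}{\omega},\ \frac{300\,\hbar\,e^{2\gamma}}{k_BT}\Big\}. \tag{24}
$$

Here $\omega$ and $T$ are the largest values used in the ramp, and $\hbar\omega\le k_BT(D_f/YN_0)^{1/3}$.

The definitions give $\gamma\le\eta-4\le\gamma+\ln G$. At fixed $D_i$ and $D_f$, the times compare as follows, in units of $\hbar/k_BT$ and up to powers of $\gamma$.

| | Transport limit | Collisional limit |
|---|---|---|
| Any ramp in the model of [2], at least | $N_0^{1/3}e^{\gamma}$ | $e^{2\gamma}$ |
| Graded dimple, at most | $N_0^{1/3}e^{\gamma/3}$ | $e^{\gamma}$ |
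| Any potential and cross section, at least | $N_0^{1/3}e^{\gamma/3}$ | $e^{\gamma}$ |

A gain also appears at fixed yield. For $Y=1/2$, $D_f=1$ and large $G$, equation (24) requires at least $\max(N_0^{1/3}G^{1.44},G^{2.88})$. The graded dimple needs only $\max(N_0^{1/3}G^{2/3},G^2)$, up to powers of $\ln G$.

### D. Example at moderate depth

Equation (2) is asymptotic. To estimate the effect of grading at a usual depth, we keep the harmonic trap and adopt the truncated Boltzmann approximation of [1,2]. This approximation is not covered by Sec. II, so the example is only an illustration.

The collision integral is local and linear in $\sigma$. Up to exponentially small terms, the evaporation rate of [1] then becomes

$$
\Gamma_{\rm ev}=\sqrt{8/\pi}\;n_0v_T\,e^{-\eta'}\int q(u)\,\sigma(u)\,\big(\eta'-\tfrac52-u\big)\,du
$$

for uniform $\sigma$. The same expression is a lower bound for any other profile. The TBR rate is proportional to $n_0^2\int q(u)\,\sigma(u)^2e^{-2u}du$.

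At a given tolerated ratio $\Gamma_3/\Gamma_{\rm ev}$, the evaporation rate is proportional to $\Gamma_{\rm ev}^2/\Gamma_3$, which does not depend on the overall scale of $\sigma$. Dropping common factors, this quantity equals $3^{3/2}(\eta'-4)^2$ for uniform $\sigma$. For $\sigma\propto e^u$ up to $u_c$, and zero beyond, it is at least

$$
\frac4\pi\,u_c^3\Big[\frac23\Big(\eta'-\frac52\Big)-\frac25u_c\Big]^2 .
$$

For $\eta'=10$ and $u_c=5$, the two values are 187 and 1432. A scattering length that rises by a factor of about 12 from the center to the wings thus gives an evaporation more than seven times faster, provided the cloud stays outside the hydrodynamical regime.

## IV. Conclusion

The exponents that the hydrodynamical regime and TBR impose in [2] arise from forcing the densest part of the cloud to collide exponentially many times. Logarithmic wings and a graded scattering length remove this need. What remains is the time that the discarded atoms need to fill their phase space, by free flight and by collisions limited by unitarity. The graded dimple reaches both limits, given by $t_*$, up to a power of $\eta$.

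We have not optimized the factor $\eta^{15}$ or computed the constants, so (2) does not by itself give a faster sequence at the depths used today. The ramp assumes ergodic motion, classical statistics, compensated gravity, and a way of tuning $a$ in space without added heating or two body loss. Extending the upper bound to non ergodic motion, and to the growth of the condensate beyond $D=1$, remains open.
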